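# The Minimum Power of the Likelihood Ratio Test for Ordered Means with Applications to Sample Size Determination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the likelihood ratio test for the equality of $k$ normal means against a monotone trend, with equal sample sizes and known variance. Bartholomew conjectured in 1961 that, among ordered alternatives at distance $\Delta$ from the null hypothesis, the power is lowest when all the means but an extreme one coincide. We prove this, for all $\Delta$ simultaneously, at every significance level when $k$ is large enough, and for every $k$ when the level is small enough. For those $\Delta$ at which a prescribed power is reached, the bound on the level does not depend on $k$. The thresholds are not explicit, and we do not settle the remaining cases. For them we give bounds on the minimum power that differ by less than one degree of freedom.

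## 1 Introduction

Consider $k\ge3$ independent observations $X_i\sim N(\mu_i,1)$ and the problem of testing
$$\mu_1=\dots=\mu_k\qquad\text{against}\qquad\mu_1\ge\dots\ge\mu_k .$$
The likelihood ratio test, or $\bar\chi^2$ test, of Bartholomew (1959) rejects when the isotonic regression of the data is far from constant. Given $\Delta^2=\sum_i(\mu_i-\bar\mu)^2$, we ask which ordered alternative is the hardest for this test to detect.

The question arises whenever an experiment with ordered treatments, such as a dose-response study, is planned. The power of the usual $\chi^2$ test depends on $\Delta$ alone, but that of the $\bar\chi^2$ test also depends on the unknown shape of the trend. A sample size that guarantees a given power must be computed at the least favourable shape.

Bartholomew (1961) calculated the power for small $k$ and conjectured that it is smallest when
$$\mu_1>\mu_2=\dots=\mu_k\qquad\text{or}\qquad\mu_1=\dots=\mu_{k-1}>\mu_k ; \tag{1}$$
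see also Chapter 2 of Robertson et al. (1988) and Singh and Wright (1989). Monotonicity properties of the power were studied by, e.g., Hu and Wright (1994). For large $k$, Wei et al. (2019) showed that uniform detection requires $\Delta^2$ of order $\sqrt{\log k}$, and Han et al. (2022) found the limiting power along sequences of alternatives. Such approximations cannot locate the minimum, because at a fixed level and a fixed $\Delta$ all step-shaped alternatives have the same limiting power. We know of no earlier result that identifies the minimiser for arbitrarily many groups.

We obtain the following results.

* At every level, the conjecture holds for all sufficiently large $k$ and all $\Delta>0$.
* For every $k$, it holds at all sufficiently small levels and for all $\Delta>0$.
* For every target power, there is a level below which it holds for all $k$ at once, whenever the power at (1) reaches the target.
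* For all $k$, all levels and all $\Delta$, an exact representation of the power gives computable two-sided bounds on its minimum.

Section 2 describes the test statistic and Section 3 its power function. Section 4 contains the main theorems, which Section 5 applies to sample size determination. All proofs are in Appendix A.

## 2 The model and the test statistic

### 2.1 The cone of ordered means

After centring, we observe $X=\mu+Z$, where $Z$ is standard normal on $\mathbb H=\{x\in\mathbb R^k:\sum x_i=0\}$. Let $K=\{x\in\mathbb H:x_1\ge\dots\ge x_k\}$, $S_i(x)=x_1+\dots+x_i$ and $\sigma_j^2=j(k-j)/k$. The cone $K$ is generated by the unit *steps* $e_1,\dots,e_{k-1}\in\mathbb H$, defined by
$$\langle e_j,x\rangle=S_j(x)/\sigma_j .$$
The vector $e_j$ has a single drop, of size $1/\sigma_j$, after coordinate $j$. Any two steps have a positive inner product.

Let $P$ be the projection of $X$ on $K$, and let $Q=X-P$. The partial sums of $P$ form the least concave majorant of those of $X$. The test statistic is $T=|P|^2$, and
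$$T(x)=\max_{w\in K}\{2\langle w,x\rangle-|w|^2\}=\min\{|h|^2:h\in\mathbb H,\ S_i(h)\ge S_i(x)\text{ for all }i\}. \tag{2}$$
As functions of $X$, both $T$ and $|Q|^2=|X|^2-T$ are convex, with gradients $2P$ and $2Q$. Also $\langle Q,w\rangle\le0$ for $w\in K$.

### 2.2 Distribution of the statistic

We write $\preceq$ for stochastic order. Summands in distributional statements are independent, and $A$ denotes an absolute constant that may change from line to line. The null distribution of $T$ is that of
$$W_k=\sum_{i=2}^k\epsilon_i\zeta_i^2,\qquad \epsilon_i\sim\text{Bernoulli}(1/i),\quad\zeta_i\sim N(0,1); \tag{3}$$
see Chapter 2 of Robertson et al. (1988). For a level $0<\alpha<1-1/k$, define $c>0$ by $\mathbb P(W_k>c)=\alpha$. The power is $\beta(\mu)=\mathbb P\{T(\mu+Z)>c\}$.

**Lemma 1.** *Let $C$ be a polyhedral cone, and suppose that $\langle\mu,w\rangle\ge0$ for all $w\in C$. Let $F$ be the face of $C$ whose relative interior contains the projection of $\mu+Z$.*

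*(a) Given $F$, the projection and the residual are independent, and the squared norm of the projection is a mixture of central $\chi^2$ variables.*

*(b) Any mixture $R$ of central $\chi^2$ variables has a density $g$ on $[1,\infty)$ with $g(x)\le A/\sqrt x$ and $|g'(x)|\le A/x$. In particular, for $c\ge2$ and $y\ge0$,*
$$\mathbb P(c-y<R\le c)\le Ay/\sqrt c. \tag{4}$$

The next lemma controls relative errors in the lower tail. It is needed when the power is close to one.

**Lemma 2.** *Let $V$ be the squared norm of the projection of a standard normal vector on a polyhedral cone. Let $H$ be the distribution function of $U^2+V$, where $U\sim N(\Delta,1)$. For $c\ge8$ put $\lambda=H'(c)/H(c)$. Then $\lambda\ge\{1-H(c)\}/\sqrt{2\pi c}$, and for $y\ge0$,*
$$1-2\lambda y-\frac{y^2}{2c}\le\frac{H(c-y)}{H(c)}\le e^{-\lambda y}.$$

## 3 The power function

### 3.1 An exact representation

Let $f_n$ be the density of $\chi^2_n$, and set $\chi_0^2=0$. For $n\ge0$, the noncentral variable $\chi_n^2(\Lambda)$ is $\chi^2_{n+2J}$ with $J\sim\text{Poisson}(\Lambda/2)$. Let $f_{2,\Lambda}$ be the density of $\chi_2^2(\Lambda)$, and put
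$$\beta_*(\Delta)=\mathbb P\{W_k+\chi_0^2(\Delta^2)>c\}.$$

**Lemma 3.** *We have $\nabla\beta(\mu)=2\,\mathbb E_\mu[f_2(c-T)(\mu-Q)]$. Moreover, for every unit vector $e\in K$,*
$$\beta(\Delta e)=\beta_*(\Delta)+2\int_0^\Delta\mathbb E_{te}\big[f_{2,\Delta^2-t^2}(c-T)\,|\langle Q,e\rangle|\big]\,dt. \tag{5}$$

The first term in (5) is the same in all directions, so directions can be compared through the residual of the isotonic fit. The lemma also shows that $\beta\ge\alpha$ on $K$, and that $\beta$ increases strictly along rays in $K$.

### 3.2 Reduction to steps

**Lemma 4.** *For $\Delta>0$, every minimiser of $\beta$ over $\{\mu\in K:|\mu|=\Delta\}$ has the form $\Delta e_j$.*

Reversing the coordinates and changing their signs gives $\beta(\Delta e_j)=\beta(\Delta e_{k-j})$. It therefore remains to prove that
$$\beta(\Delta e_j)>\beta(\Delta e_1),\qquad 2\le j\le k/2. \tag{6}$$
We say that *the conjecture holds at* $(k,\alpha,\Delta)$ if the minimisers in Lemma 4 are exactly $\Delta e_1$ and $\Delta e_{k-1}$.

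## 4 The least favourable configuration

### 4.1 Large critical values

Our main result is uniform in the number of groups, the level and the strength of the signal.

**Theorem 1.** *For every $\eta\in(0,1/2]$ there is $c_0(\eta)<\infty$ such that the conjecture holds at $(k,\alpha,\Delta)$ whenever*
$$c\ge c_0(\eta),\qquad\alpha\le1-\eta,\qquad\beta(\Delta e_1)\ge\eta .$$

By (3), $c\to\infty$ as $k\to\infty$ with $\alpha$ fixed. Also $c\to\infty$, uniformly in $k$, as $\alpha\to0$. Since $\beta\ge\alpha$, we obtain the following.

**Corollary 1.** *(a) For every $\alpha\in(0,1)$ there is $k_0$ such that the conjecture holds for all $k\ge k_0$ and all $\Delta>0$.*

*(b) For every $\gamma\in(0,1)$ there is $\alpha_0>0$ such that the conjecture holds for all $k\ge3$, all $\alpha\le\alpha_0$ and all $\Delta$ with $\beta(\Delta e_1)\ge\gamma$.*

### 4.2 A fixed number of groups

For fixed $k$, the restriction on the power in Corollary 1(b) can be removed.

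**Theorem 2.** *For every $k\ge3$ there is $\alpha_1(k)>0$ such that the conjecture holds for all $\alpha\le\alpha_1(k)$ and all $\Delta>0$.*

**Remark 1.** The conclusions of both theorems are exact inequalities, with no error term. They cover arbitrarily large $\Delta$, where both sides of (6) tend to one. Corollary 1(a) and Theorem 2 also cover arbitrarily small $\Delta$, where both sides tend to $\alpha$.

## 5 Sample size determination

With $n$ observations per group, $\Delta^2$ is proportional to $n$. Given a target power $\gamma>\alpha$, let $\Delta_\gamma$ solve $\beta(\Delta_\gamma e_1)=\gamma$. Under the conditions of Corollary 1 or Theorem 2, the test has power at least $\gamma$ against every $\mu\in K$ with $|\mu|\ge\Delta$ if and only if $\Delta\ge\Delta_\gamma$.

In all other cases a conservative sample size is available from the following bounds.

**Theorem 3.** *For all $k$, $\alpha$ and $\Delta$,*
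$$\mathbb P\{W_k+\chi_0^2(\Delta^2)>c\}\le\min_{\mu\in K,\,|\mu|=\Delta}\beta(\mu)\le\beta(\Delta e_1)\le\mathbb P\{W_{k-1}+\chi_1^2(\Delta^2)>c\}.$$

The upper bound is obtained from the lower one by replacing $\epsilon_k$ in (3) by $1$. Both are explicit $\chi^2$ mixtures, and by (4) they differ by at most $A/\sqrt c$.

## 6 Concluding remarks

We have proved Bartholomew's conjecture at each level for all but finitely many $k$, and for each $k$ at all small levels. This falls short of the full conjecture. Our proofs use subsequences and give no numerical thresholds, so they do not decide a specified case such as $k=10$, $\alpha=0.05$. We also do not know whether $\alpha_1(k)$ in Theorem 2 can be chosen independently of $k$. Unequal sample sizes and unknown variance are natural directions for further work.

## Appendix A Proofs of the theorems and lemmas

We write $\phi$ and $\Phi$ for the standard normal density and distribution function. We use the following published results.

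* **(R1)** Marginals of log-concave functions are log-concave (Prékopa, 1973).
* **(R2)** If $f$ is 1-Lipschitz, then $\Phi^{-1}[\mathbb P\{f(Z)\le s\}]-s$ is non-decreasing in $s$ (Borell, 1975).
* **(R3)** Increasing functions of a random vector are non-negatively correlated if the vector is normal with non-negative covariances (Pitt, 1982), or has a log-supermodular density (Karlin and Rinott, 1980).
* **(R4)** For Lipschitz $f$ and $g$, $\operatorname{Cov}\{f(Z),g(Z)\}=\int_0^1\mathbb E\langle\nabla f(Z),\nabla g(Z_s)\rangle ds$. Here $Z_s=sZ+\sqrt{1-s^2}Z'$, and $Z'$ is an independent copy of $Z$ (Houdré et al., 1998).
* **(R5)** A standard Brownian bridge conditioned to exceed $-\varepsilon$ converges, as $\varepsilon\downarrow0$, to the Brownian excursion (Durrett et al., 1977). The excursion at time $s$ is distributed as $\sqrt{s(1-s)}\,\chi_3$.

### A.1 Proof of Lemma 1

We use the standard decomposition behind $\bar\chi^2$ distributions (Shapiro, 1985). The points that project into the relative interior of $F$ form the orthogonal sum of that set and the normal cone of $F$. The normal density factorises over this sum, which gives independence. Given $F$, the projection has density proportional to $e^{-|w|^2/2}\sum_l\langle w,\mu\rangle^l/l!$ on $F$. Every term is non-negative, and in polar coordinates the $l$-th term gives a $\chi^2_{\dim F+l}$ law.

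For (b), Stirling's formula gives $f_n(x)\le Ax^{-1/2}\exp\{-|n-x|/(A\sqrt x)\}$ for $n,x\ge1$. Since $f_n'(x)=f_n(x)(n-2-x)/(2x)$, both bounds follow. Inequality (4) follows by integration if $y\le c/2$, and is trivial otherwise.

### A.2 Proof of Lemma 2

The variable $U^2+V$ is a convex function of a normal vector. Hence $H$ is log-concave by (R1), which gives the upper bound. Its square root is 1-Lipschitz, so (R2) gives
$$2\sqrt c\,H'(c)\ge\phi[\Phi^{-1}\{H(c)\}]\ge\sqrt{2/\pi}\,H(c)\{1-H(c)\}.$$
This is the bound on $\lambda$.

Next, $U^2+V$ is a mixture of central $\chi^2$ variables, and
$$e^{x/2}\,\mathbb P(\chi_n^2\le x)=\sum_{i\ge0}\frac{(x/2)^{n/2+i}}{\Gamma(n/2+i+1)}.$$
Thus $x/2+\log H(x)$ is convex in $\log x$. Its tangent at $c$ gives, for $y\le c/2$,
$$\log\frac{H(c-y)}{H(c)}\ge\frac y2+c\Big(\frac12+\lambda\Big)\log\Big(1-\frac yc\Big)\ge-\frac{y^2}{2c}-2\lambda y .$$
For $y>c/2$ the claimed lower bound is negative.

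### A.3 Proof of Lemma 3

Let $G_n$ be the distribution function of $\chi_n^2$, and let $\beta_n(\mu)=1-\mathbb E_\mu G_n(c-T)$. For $n\ge0$ we have $G_n=G_{n+2}+2f_{n+2}$. Differentiate the expectation of the first term through $T(\mu+Z)$, and that of the second through the normal density. This yields
$$\nabla\beta_n(\mu)=2\,\mathbb E_\mu[f_{n+2}(c-T)\{P-(X-\mu)\}]=2\,\mathbb E_\mu[f_{n+2}(c-T)(\mu-Q)].$$
The case $n=0$ is the first claim.

Let $b(t,\Lambda)=\mathbb E\beta_{2J}(te)$, where $J\sim\text{Poisson}(\Lambda/2)$. Then
$$\partial_tb=2\,\mathbb E_{te}[f_{2,\Lambda}(c-T)(t+|\langle Q,e\rangle|)],\qquad
\partial_\Lambda b=\tfrac12\mathbb E(\beta_{2J+2}-\beta_{2J})(te)=\mathbb E_{te}f_{2,\Lambda}(c-T).$$
Integrating the derivative of $b(t,\Delta^2-t^2)$ over $[0,\Delta]$ gives (5).

### A.4 Proof of Lemma 4

Suppose that a minimiser $\mu$ is not a multiple of a step. Then there is a unit vector $v\perp\mu$ such that $\mu\cos\theta+\Delta v\sin\theta\in K$ for small $|\theta|$. Let $b(\theta)$ be the power along this arc, so that $b'(0)=0$ and $b''(0)\ge0$. Write $P_v=\langle P,v\rangle$ and $Q_v=\langle Q,v\rangle$. By Lemma 3,
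$$b'(0)=-2\Delta\,\mathbb E_\mu[f_2(c-T)Q_v],$$
$$b''(0)=2\,\mathbb E_\mu[f_2(c-T)\langle Q,\mu\rangle]-2\Delta^2\,\mathbb E_\mu[f_2(c-T)Q_v(Q_v+P_v)]. \tag{7}$$
The first term in (7) is strictly negative, because $\langle Q,\mu\rangle\le0$, with strict inequality on the interior of $\{T=0\}$.

The product of $f_2(c-T)$ and the density of $X$ is proportional to $\mathbf 1\{T<c\}g$, where $g(x)=\exp\{\langle x,\mu\rangle-|Q(x)|^2/2\}$. The function $g$ is log-concave and $\partial_vg=-Q_vg$. By (R1),
$$\mathcal J(s,t)=\int\{t-T(x)\}_+\,g(x+sv)\,dx$$
is log-concave. It is finite because $g$ has Gaussian decay on sublevel sets of $T$. Differentiation and integration by parts give
$$\mathcal J_t=\int_{T<t}g(x+sv)\,dx>0,\qquad\mathcal J_s=2\int_{T<t}P_v(x)g(x+sv)\,dx.$$
Polar coordinates on each face, as in Section A.1, show that these are continuously differentiable for $t>0$. At $(0,c)$,
$$\mathcal J_{tt}\ge0,\qquad\mathcal J_{st}=-\int_{T<c}Q_vg=0,\qquad\mathcal J_{ss}=-2\int_{T<c}P_vQ_vg,$$
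where the middle equality uses $b'(0)=0$.

In the direction $(1,-\mathcal J_s/\mathcal J_t)$ the first derivative of $\mathcal J$ vanishes, so by log-concavity the second is non-positive. Hence $\mathcal J_{ss}\le0$, that is, $\mathbb E_\mu[f_2(c-T)P_vQ_v]\ge0$. Now (7) gives $b''(0)<0$, a contradiction.

### A.5 Proof of Theorem 1

We first state three auxiliary lemmas, then give the main argument, and finally prove the lemmas. Throughout, $1\le j\le k/2$.

The first lemma is used for weak signals. Let $q_j(t)=|\langle Q,e_j\rangle|$, computed at $X=te_j+Z$, and let $m_j(t)=\mathbb Eq_j(t)$. For a Brownian motion $\mathbb W$, put
$$\mathcal M(\mathcal T,t)=\mathbb E\max_{v\in\mathcal T}\{\mathbb W(v)-tv\},\qquad\mathcal T_{j,k}=\Big\{\frac k{k-j}\cdot\frac b{j+b}:b=0,\dots,k-j\Big\}\subset[0,1].$$

**Lemma 5.** *For $t\ge0$:*

*(a) $\mathbb Eq_j(t)^2\le A$.*

*(b) $m_j(t)\ge\mathcal M(\mathcal T_{j,k},t)$, with equality if $j=1$.*

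*(c) $|\operatorname{Cov}[q_j(t),\psi\{T(Z)\}]|\le A\|\psi'\|_\infty$ for smooth, compactly supported $\psi$.*

For strong signals, write $X=Ue_j+Z^\perp$, where $U\sim N(\Delta,1)$ is independent of $Z^\perp\perp e_j$. The sums $B_i=S_i(Z^\perp)$ form two independent Gaussian bridges, on $[0,j]$ and on $[j,k]$.

Let $I_*=\{1,\dots,k-1\}\setminus\{j\}$. For $I\subset I_*$, consider the cone of $y\in\mathbb H$ with $S_j(y)=0$ whose partial sums are concave on each side of $j$, with knots only in $I$. Let $y^I$ be the projection of $Z^\perp$ on this cone, and let $V_I=|y^I|^2$. On each side of $j$, $S(y^I)$ is the least concave majorant of the points $(i,B_i)$, $i\in I\cup\{0,j,k\}$.

Dropping the constraint $x_j\ge x_{j+1}$ from $K$ shows that
$$T\le U^2+V_{I_*},\qquad V_{I_*}\overset d=W_j+W_{k-j}, \tag{8}$$
where $W_1=0$. The next lemma is an approximate converse.

**Lemma 6.** *Let $L\ge1$, and suppose that $|i-j|\ge j/L$ for all $i\in I$. Then, for $u>0$,*
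$$\{1-2e^{-u^2/(8L)}\}\,\mathbb P(T\le c\mid U=u)\le\mathbb P(u^2+V_I\le c).$$

For $j\ge2^{n+1}$, set $b_0=\lceil j/2\rceil$ and $b_l=\lfloor b_{l-1}/2\rfloor$, and define
$$I_0=\{i\in I_*:|i-j|\ge b_0\},\qquad I_l=I_{l-1}\cup\{j+b_l\},\quad 1\le l\le n.$$
Lemma 6 applies to $I_n$ with $L=2^{n+2}$.

**Lemma 7.** *There are non-negative variables $Y_0,Y_1,Y_2,\dots$, whose laws do not depend on $j$, $k$ or $n$, such that*
$$W_k\preceq V_{I_0}+Y_0,\qquad V_{I_0}+Y_1+\dots+Y_n\preceq V_{I_n}.$$
*Here $\mathbb EY_0^2<\infty$ and $\mathbb P(Y_0=0)>0$, while $Y_1,Y_2,\dots$ are i.i.d. with $\mathbb P(Y_1>0)>0$.*

Suppose that the theorem fails. By Lemma 4 there is a sequence of tuples $(k,\alpha,\Delta,j)$ with $2\le j\le k/2$ and
$$c\to\infty,\qquad\alpha\le1-\eta,\qquad\beta(\Delta e_1)\ge\eta,\qquad\beta(\Delta e_j)\le\beta(\Delta e_1). \tag{9}$$
We pass to subsequences freely, and may assume that either $\Delta\le c^{1/8}$ throughout or $\Delta>c^{1/8}$ throughout.

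#### A.5.1 The case $\Delta\le c^{1/8}$

For $i\in\{1,j\}$ and $t\le\Delta$, define
$$R=T(te_i+Z)+\chi_2^2(\Delta^2-t^2),\qquad\omega_{i,t}(x)=\mathbb E[q_i(t)f_{2,\Delta^2-t^2}\{x-T(te_i+Z)\}].$$
By (5),
$$\beta(\Delta e_i)=\beta_*(\Delta)+2\int_0^\Delta\omega_{i,t}(c)\,dt. \tag{10}$$
The function $\omega_{i,t}/m_i(t)$ is the density of $R$ when the underlying law is reweighted by $q_i(t)$. By Lemma 1(a), $R$ is still a mixture of central $\chi^2$ variables after this reweighting. Hence, for $x\ge1$,
$$\omega_{i,t}(x)\le Am_i(t)/\sqrt x,\qquad|\omega_{i,t}'(x)|\le Am_i(t)/x. \tag{11}$$

The non-zero points of $\mathcal T_{1,k}$ are at least $1/2$. Therefore
$$m_1(t)\le\bar m(t):=\mathbb E\Big(\max_{[0,1]}\mathbb W-t/2\Big)_+,$$
and $\bar m$ is integrable. By (4), (10) and (11), $\beta(\Delta e_1)=\alpha+o(1)$. So $\alpha$ stays away from $0$ and $1$, which forces $k\to\infty$.

Lyapunov's theorem applied to (3) gives $(W_k-\log k)/\sqrt{3\log k}\to N(0,1)$. Thus $c=\log k+O(\sqrt{\log k})$. We may therefore assume that $(W_k-c)/\sqrt c$ converges to a non-degenerate normal law, with density $p$.

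We claim that, for each fixed $M$,
$$\sqrt c\,\omega_{i,t}(c)=p(0)m_i(t)+o(1),\quad\text{uniformly in }t\le M\wedge\Delta. \tag{12}$$
To prove this, note that
$$T(te_i+Z)-T(Z)=2\int_0^t\{s+\langle Z,e_i\rangle+q_i(s)\}\,ds\ge0 .$$
By Lemma 5(a), $\mathbb E|R-T(Z)|=O(c^{1/4})$. Let $\psi$ be a smooth probability density supported in $[-\delta,\delta]$, with $\delta\le1$. The Cauchy–Schwarz inequality and Lemma 5(a) and (c) give
$$\mathbb E\Big[q_i(t)\psi\Big(\frac{R-c}{\sqrt c}\Big)\Big]=\mathbb E\Big[q_i(t)\psi\Big(\frac{T(Z)-c}{\sqrt c}\Big)\Big]+o(1)=m_i(t)\int\psi p+o(1).$$
By (11), the left side is within $A\delta$ of $\sqrt c\,\omega_{i,t}(c)$. Letting $\delta\to0$ proves (12).

We may assume that $j$ is constant or that $j\to\infty$. If $j$ is constant, $\mathcal T_{j,k}$ converges in Hausdorff distance to
$$\mathcal T_j=\{b/(j+b):b=0,1,\dots\}\cup\{1\}.$$
If $j\to\infty$, it converges to $[0,1]$, because its gaps are at most $2/j$. Call the limit $\mathcal T$.

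Taking $b$ to be a multiple of $j$ shows that $\mathcal T\supset\mathcal T_1$. Moreover, $\mathcal T$ meets $(0,1/2)$ and $\mathcal T_1$ does not. Hence $d(t)=\mathcal M(\mathcal T,t)-\mathcal M(\mathcal T_1,t)$ is continuous and strictly positive on $[0,\infty)$. By Lemma 5(b), $m_j(t)-m_1(t)\ge d(t)-o(1)$ uniformly for $t\le M$.

Combining (10), (11) and (12), we obtain
$$\frac{\sqrt c}2\{\beta(\Delta e_j)-\beta(\Delta e_1)\}\ge\int_0^{\Delta\wedge M}\{p(0)d(t)-o(1)\}\,dt-A\mathbf 1\{\Delta>M\}\int_M^\infty\bar m(t)\,dt .$$
Choose $M\ge1$ so that $A\int_M^\infty\bar m<\frac12p(0)\int_0^1d$. The right side is then eventually positive, however small $\Delta>0$ may be. This contradicts (9).

#### A.5.2 The case $\Delta>c^{1/8}$

Put $\pi_*=\mathbb P(U^2+W_{k-1}\le c)$ and $\pi_I=\mathbb P(U^2+V_I\le c)$. By (8) and (9),
$$\pi_*\le1-\beta(\Delta e_1)\le1-\eta.$$
Let $u_*=c^{1/8}/4$. Since $W_{k-1}\preceq W_k$ and $\alpha\le1-\eta$, inequality (4) gives
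$$\pi_*\ge\mathbb P(2u_*\le U\le2u_*+1)\,\mathbb P\{W_k\le c-(2u_*+1)^2\}\ge\{\eta-o(1)\}\,\phi(\Delta-2u_*).$$
As $\Delta\ge4u_*$, it follows that $\mathbb P(U\le u_*)\le e^{-(\Delta-u_*)^2/2}=O(e^{-2u_*^2})\,\pi_*$.

If $I$ satisfies the condition of Lemma 6 with $L$ bounded, we therefore have
$$1-\beta(\Delta e_j)\le\{1+o(1/c)\}\pi_I+o(1/c)\,\pi_* .$$
To contradict (9), it suffices to find such an $I$ and a constant $\kappa>0$ with
$$\pi_I\le(1-\kappa/c)\,\pi_*. \tag{13}$$

By Lemma 7 there are absolute constants $A_1,\kappa_1>0$ such that, for all $\lambda>0$,
$$\max\{1-\lambda\mathbb E(2Y_0+Y_0^2),\ \mathbb P(Y_0=0)\}\ge e^{-A_1(\lambda\wedge1)},\qquad\mathbb Ee^{-\lambda Y_1}\le e^{-\kappa_1(\lambda\wedge1)}.$$
Fix an integer $n\ge(A_1+1)/\kappa_1$.

*Suppose that $j\ge2^{n+1}$.* Take $I=I_n$, and define $H$ and $\lambda$ as in Lemma 2 with $V=V_{I_0}$. By Lemma 7, $\pi_*\ge\mathbb EH(c-Y_0)$. Then (4) gives $H(c)\le1-\eta+o(1)$, so eventually $\lambda\ge1/c$ by Lemma 2. Lemmas 2 and 7 now give
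$$\pi_*\ge H(c)e^{-A_1(\lambda\wedge1)},\qquad\pi_I\le\mathbb EH(c-Y_1-\dots-Y_n)\le H(c)e^{-n\kappa_1(\lambda\wedge1)}.$$
Thus $\pi_I\le e^{-1/c}\pi_*$, which proves (13).

*Suppose that $j<2^{n+1}$.* Take $I=I_*$ and $L=2^{n+1}$. By (3) and (8),
$$V_{I_*}\overset d=W_{k-j}+\chi_N^2,\quad W_{k-1}\overset d=W_{k-j}+\chi_{N'}^2,\quad N=\sum_{i=2}^j\epsilon_i,\quad N'=\sum_{i=k-j+1}^{k-1}\epsilon_i. \tag{14}$$
We can couple the counts so that $N\ge N'$. Then
$$\mathbb P(N'=0<N)=\frac{k-j}{k-1}-\frac1j\ge\frac16 .$$
Define $H$ and $\lambda$ with $V=W_{k-j}$. Since $\mathbb EN'\le1$, (4) gives $\pi_*\le H(c)\le\pi_*+o(1)$, so again $\lambda\ge1/c$ eventually. By Lemma 2,
$$\pi_*-\pi_I\ge\tfrac16\{H(c)-\mathbb EH(c-\chi_1^2)\}\ge\tfrac16\pi_*\{1-(1+2\lambda)^{-1/2}\}.$$
This proves (13) and completes the main argument.

#### A.5.3 Proof of Lemma 5

The quantity $\sigma_jq_j(t)$ is the gap at $j$ between the partial sums and their least concave majorant. Maximising over chords from $j-a$ to $j+b$ gives
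$$q_j(t)=\max_{1\le a\le j,\ 1\le b\le k-j}(\zeta_{ab}-tv_{ab})_+,$$
where
$$v_{ab}=\frac{ab}{(a+b)\sigma_j^2},\qquad\zeta_{ab}=\frac{ab}{(a+b)\sigma_j}(\bar Z_b^+-\bar Z_a^-).$$
Here $\bar Z_a^-$ is the mean of the $a$ coordinates of $Z$ ending at $j$, and $\bar Z_b^+$ is the mean of the next $b$ coordinates. Centring cancels in the difference, so we may take the coordinates to be i.i.d.

We have $\sigma_j|\zeta_{ab}|\le a|\bar Z_a^-|+(b\wedge j)|\bar Z_b^+|$. Apply Doob's inequality to the partial sums of length at most $j$, and to the reversed martingale $(\bar Z_b^+)_{b\ge j}$. The maximum of the right side has $L_2$ norm at most $6\sqrt j$. Since $\sigma_j^2\ge j/2$, (a) follows.

For $b\le b'$ we have $\operatorname{Cov}(\zeta_{jb},\zeta_{jb'})=v_{jb}$, and the numbers $v_{jb}$ are the non-zero points of $\mathcal T_{j,k}$. Keeping only $a=j$ in the maximum proves (b).

For (c), the gradient of $q_j(t)$ in $Z$ is $-(e_j-\Pi_Fe_j)$ almost everywhere. Here $\Pi_F$ averages over the level sets of the isotonic fit. For $y\in K$, the sequence $S(\Pi_Fy)$ is a linear interpolation of the non-negative concave sequence $S(y)$. Hence
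$$0\le\langle e_j-\Pi_Fe_j,y\rangle\le\langle e_j,y\rangle .$$
Apply (R4), with $y$ the projection of $Z_s$ on $K$. The covariance is at most $2\|\psi'\|_\infty m_j(0)$ in absolute value, and (a) completes the proof.

#### A.5.4 Proof of Lemma 6

Define
$$O_I=\sigma_j(y^I_{j+1}-y^I_j)=\sigma_j\max_{i\in I\cup\{k\},\,i>j}\frac{B_i}{i-j}+\sigma_j\max_{i\in I\cup\{0\},\,i<j}\frac{B_i}{j-i}.$$
Condition on $U=u$. If $O_I\le u$, then $ue_j+y^I\in K$, and (2) gives $T\ge u^2+V_I$.

Both $T$ and $O_I$ are non-decreasing functions of $(B_i)$, whose covariances are non-negative. By (R3),
$$\mathbb P(O_I\le u)\,\mathbb P(T\le c\mid U=u)\le\mathbb P(O_I\le u,\,T\le c\mid U=u)\le\mathbb P(u^2+V_I\le c).$$
On each side of $j$, the variables $\sigma_jB_i/|i-j|$ are jointly distributed as a Brownian motion observed at times at most $\sigma_j^2/|i-j|\le L$. Thus $\mathbb P(O_I>u)\le2e^{-u^2/(8L)}$.

#### A.5.5 Proof of Lemma 7

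*First inequality.* Write $Z=\xi e_j+Z^\perp$. For $|i-j|\le b_0$, let $B_i^\circ$ be $B_i$ minus the linear interpolation of $B$ through $j-b_0$, $j$ and $j+b_0$. These are two bridges of length $b_0$, independent of $\xi$ and of $(B_i)_{i\in I_0}$. Set
$$x=\Big(\xi+2\max_iB_i^\circ/\sigma_j\Big)_+,\qquad h=xe_j+y^{I_0}.$$
We check that $S_i(h)\ge S_i(Z)$ for every $i$. For $i\in I_0$ this holds because $x\ge\xi$. For the other $i$, concavity gives $B_i-S_i(y^{I_0})\le B_i^\circ$, and $S_i(e_j)\ge\sigma_j/2$.

By (2), $T(Z)\le x^2+V_{I_0}$, and the two terms are independent. Since $b_0\le2\sigma_j^2$, we may take $Y_0=\{\xi+2\sqrt2\max(M_1,M_2)\}_+^2$. Here $M_1$ and $M_2$ are the maxima of two standard Brownian bridges, independent of each other and of $\xi$.

*Second inequality.* Fix $l$, and put $i=j+b_l$, $i'=j+b_{l-1}$ and $y=y^{I_{l-1}}$. Let $g_i$ be the unit generator, with knot $i$, of the cone for $I_l$. Thus $\langle g_i,Z\rangle=B_i/\operatorname{sd}(B_i)$. Define $g_{i'}$ likewise.

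By the Markov property of the bridge, $g_i=\rho g_{i'}+\sqrt{1-\rho^2}\,w$, where the unit vector $w$ is orthogonal to the cone for $I_{l-1}$. Also $\rho\ge0$ and $\rho^2\le b_l/b_{l-1}\le1/2$.

Let $\zeta=\langle w,Z\rangle$ and $q=\langle g_{i'},y-Z\rangle\ge0$. Then $\zeta$ is standard normal and independent of $(y,q)$. Using the vectors $y+sg_i$, $s\ge0$, in the analogue of (2) gives
$$V_{I_l}\ge V_{I_{l-1}}+\langle g_i,Z-y\rangle_+^2\ge V_{I_{l-1}}+\tfrac12(\zeta-q)_+^2 . \tag{15}$$

Condition on the knots of $y$. By Lemma 1(a), $q$ is then independent of $V_{I_{l-1}}$. We show that $q\preceq\chi_3$ under this conditioning.

If $i'$ is a knot, then $q=0$. Otherwise, between $j$ and the next knot (or $k$), the partial sums of $y-Z^\perp$ are a sampled Brownian bridge conditioned to be non-negative at the points of $I_{l-1}$. The finite-dimensional densities of this conditioned bridge are log-supermodular. By (R3), conditioning it further to exceed $-\varepsilon$ everywhere stochastically increases its value at $i'$.

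Let $\varepsilon\downarrow0$ and use (R5), noting that the excursion is strictly positive at the finitely many constrained points. The value at $i'$ is then stochastically at most $\chi_3$ times the standard deviation of the unconditioned bridge there. That standard deviation is at most $\operatorname{sd}(B_{i'})$, so $q\preceq\chi_3$.

Thus (15) gives $V_{I_{l-1}}+Y_l\preceq V_{I_l}$ with $Y_l\overset d=\frac12(\zeta-\chi_3)_+^2$. Induction on $l$ finishes the proof.

### A.6 Proof of Theorem 2

We need a comparison for the uniform distribution on the cone. The logarithmic change of variables in its proof is the multiplicative form of Prékopa's theorem, as used for symmetric convex bodies by Cordero-Erausquin et al. (2004) and Böröczky and Kalantzopoulos (2022).

**Lemma 8.** *Let $\Theta$ be uniformly distributed on the unit vectors of $K$. For $2\le j\le k/2$ and every integer $n\ge1$, we have $\mathbb E\langle\Theta,e_j\rangle^n>\mathbb E\langle\Theta,e_1\rangle^n$.*

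Suppose that the theorem fails. By Lemma 4, (6) then fails for a fixed $j$ along a sequence with $r=\sqrt c\to\infty$. We may assume that $\tau=r\Delta$ has a limit $\tau_0\in[0,\infty]$.

*Suppose that $\tau_0<\infty$.* A change of measure gives
$$\beta(\Delta e_i)=\alpha e^{-\Delta^2/2}\,\mathbb E\big[e^{\tau\langle Z/r,e_i\rangle}\mid T(Z)>c\big].$$
Given a face of dimension $m$, the projection of $Z$ has norm $\chi_m$, independently of its direction and of the residual. As $c\to\infty$, the event $T(Z)>c$ is dominated by $m=k-1$. Hence, conditionally on this event, $Z/r$ converges in law to $\Theta$, with bounded exponential moments of every order. By Lemma 8,
$$\frac{\beta(\Delta e_j)-\beta(\Delta e_1)}{\tau\alpha e^{-\Delta^2/2}}\longrightarrow\sum_{n\ge1}\frac{\tau_0^{n-1}}{n!}\big(\mathbb E\langle\Theta,e_j\rangle^n-\mathbb E\langle\Theta,e_1\rangle^n\big)>0,$$
which is a contradiction.

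*Suppose that $\tau_0=\infty$.* Choose $\delta\in(0,1)$, depending only on $k$, such that $2\sigma_j^2(c-u^2)\le u^2$ for $u\ge(1-\delta)r$. We claim that, given $U=u$ in this range, $u^2+V_{I_*}>c$ implies $T>c$, except possibly at $u=r$.

If $u>r$, then $T\ge u^2>c$. If $u<r$, put $s=\{(c-u^2)/V_{I_*}\}^{1/2}<1$. Since $O_{I_*}\le\sigma_j\sqrt{2V_{I_*}}$, we have $ue_j+sy^{I_*}\in K$. By (2), $T\ge u^2+(2s-s^2)V_{I_*}>c$, which proves the claim.

Let $D(x)=\mathbb P(V_{I_*}>x)-\mathbb P(W_{k-1}>x)$. By (14), $D\ge0$. By (3), as $x\to\infty$,
$$D(x)\sim\Big\{\frac1{j!(k-j)!}-\frac1{(k-1)!}\Big\}\mathbb P(\chi_{k-2}^2>x),$$
and the constant is positive.

Use the claim for $e_j$ and (8) for $e_1$. Under $\Delta e_1$, bound the probability of rejection with $\langle X,e_1\rangle<(1-\delta)r$ by a change of measure. This gives
$$e^{\Delta^2/2}\{\beta(\Delta e_j)-\beta(\Delta e_1)\}\ge e^{(1-\delta/2)\tau}\int_{(1-\delta/2)r}^{(1-\delta/4)r}D(c-u^2)\phi(u)\,du-\alpha e^{(1-\delta)\tau}.$$
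Both the integral and $\alpha$ are of exact order $r^{k-3}e^{-c/2}$. The right side is therefore eventually positive, which is again a contradiction.

#### A.6.1 Proof of Lemma 8

Write $Z=ae_1+be_j+y+y'$, where $y$ and $y'$ have zero sum and are supported on $\{2,\dots,j\}$ and $\{j+1,\dots,k\}$ respectively. Then $(a,b)$, $y$ and $y'$ are independent, and the density of $(a,b)$ is symmetric in its two arguments. We have $Z\in K$ exactly when $y$ and $y'$ are non-increasing on their blocks and
$$y_2\le a/\sigma_1,\qquad-y_j\le b/\sigma_j-y'_{j+1}.$$

Let $\Psi(s,t)=\mathbb P(y\text{ is non-increasing},\ y_2\le s,\ -y_j\le t)$. Reversing $y$ and changing its sign shows that $\Psi$ is symmetric. It vanishes for $t<0$, and for $j=2$ it equals one when $s,t>0$.

For $j\ge3$, write a strictly decreasing $y$ as a combination of the steps of its block, with coefficients $e^{w_l}$. The Jacobian is proportional to $\exp(\sum w_l)$. Since the steps have positive inner products, $|y|^2$ is convex in $w$. So are $\log y_2$ and $\log(-y_j)$. By (R1), $\Psi$ is log-concave in $(\log s,\log t)$. Together with symmetry, this gives
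$$\Psi(s,\nu t)\ge\Psi(\nu s,t),\qquad\nu\ge1,\quad s\ge t>0. \tag{16}$$

Now let
$$h(a,b)=\mathbb P(Z\in K\mid a,b)=\mathbb E\big[\Psi(a/\sigma_1,\ b/\sigma_j-y'_{j+1});\ y'\text{ is non-increasing}\big].$$
For $a>b>0$, take $\nu=a/b$, $s=b/\sigma_1$ and $t=b/\sigma_j-y'_{j+1}$. Since $\sigma_j\ge\sigma_1$ and $y'_{j+1}\ge0$, we have $s\ge t$ and $\nu t\le a/\sigma_j-y'_{j+1}$. By (16), $h(b,a)\ge h(a,b)$. The inequality is strict, because the event $b/\sigma_j<y'_{j+1}<a/\sigma_j$ contributes to $h(b,a)$ only.

Interchanging $a$ and $b$ interchanges $\langle Z,e_1\rangle$ and $\langle Z,e_j\rangle$, and the latter is the larger exactly when $b>a$. Hence
$$\mathbb E[\langle Z,e_j\rangle^n;Z\in K]>\mathbb E[\langle Z,e_1\rangle^n;Z\in K].$$
The lemma follows because $|Z|$ and $Z/|Z|$ are independent.

### A.7 Proof of Theorem 3

The integrand in (5) is non-negative, which gives the lower bound. The upper bound is (8) with $j=1$.
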